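\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}\textbf{\Large How to Remove the Corona from Heavy-Ion Data
Without Modeling It}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Abstract: Particles in nuclear collisions come from a dense core
and a dilute corona, and existing separations of the two rest on a model of
the corona. We show that for equal nuclei the corona can be cancelled instead.
One weights the events with $J_0(2.405\,b/R_*)$, where $b$ is the impact
parameter and $R_*$ the radius of the nuclear surface. Of any local corona, at
most a fraction $1.40\,h/R_*$ survives, $h$ being its mean distance from the
surface. For an unconstrained core, no analysis of the same yields has a
smaller worst-case error at leading order. We also identify everything these
yields say about the core when the corona is thin but otherwise unknown. For
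coronas defined by counting collisions, the cancellation extends to any order
in the diffuseness. Applied to a published Glauber table for PbPb collisions,
with no adjusted parameter, the weight lowers the corona share from 18\% to
less than 1\%.

\bigskip

A nucleon passing through the edge of a heavy nucleus meets little matter,
however thick the nucleus is at its center. Every collision zone therefore has
a dilute rim (``corona'') around its dense part (``core''), and a detector
sees only the sum. Werner \cite{werner} used the EPOS model to subtract the
corona from AuAu data. He concluded that the remainder has the same
composition at all centralities and changes only in size.

Such a subtraction is only as reliable as the corona model behind it. This
holds for every separation we know of, whether it uses a density threshold
\cite{werner,bozek}, the nucleons struck just once \cite{bm,aw,petro}, or a
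dynamical energy loss \cite{dcci,epos4}. The size of the corona depends on its
definition \cite{digal}. Even where the size is fitted \cite{bm}, the
composition is taken from pp collisions. Any error in this input passes in
full into the core.

Our tool is geometry. \textbf{The procedure below needs neither the size nor
the composition of the corona, no pp or pA data, and no model of the core. It
requires only that the corona be produced locally, near the surface of one of
the two nuclei.} The idea is that the edge of a nucleus is a ring, and the form
factor of a ring has zeros. For an infinitely thin ring the mathematics is
known from tomography, as the range conditions of Ambartsoumian and Kuchment
\cite{ak}. Bessel weights also serve, for another purpose, in spin physics
\cite{boer}. To our knowledge, their use on the centrality dependence and the
bounds for a diffuse surface are new.

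We consider two equal, unpolarized nuclei, with mass number $A$ and thickness
function $T$. Let $Y(b)$ be the mean yield of some species, in some momentum
range, at impact parameter $b$. Crossings without interaction count as zero.
We write
\[
Y(b)=K(b)+C(b),
\]
where $K$ is the core yield and $C$ the corona yield. A point $\vec x$ of the
transverse plane has positions $\vec r$ and $\vec s$ relative to the two
nuclear centers. Thus $\vec b=\vec r-\vec s$ and $d^2x\,d^2b=d^2r\,d^2s$. By
rotational invariance, the mean corona yield per unit area is a function
$c(r,s,\theta)$, where $\theta$ is the angle between $\vec r$ and $\vec s$,
and $C=\int c\,d^2x$. We denote the average of $c$ over $\theta$ by
$\bar c(r,s)$, and call the corona \emph{local} if $c=\bar c$.

The usual geometrical definitions are exactly local. Suppose that a nucleon
struck $k\le k_0$ times contributes a corona yield $y_k$. Then
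\begin{equation}
c=T(r)\,g(s)+T(s)\,g(r),\qquad g(s)=\sum_{k=1}^{k_0}y_kP_k(s),
\label{count}
\end{equation}
where $P_k(s)$ is the probability of $k$ collisions at distance $s$ from the
axis of the other nucleus. Refs.~\cite{bm,aw,petro} take $k_0=1$ and set $y_1$
to half the pp yield. A threshold on any function of $T(r)$ and $T(s)$ is
local too. So is a threshold on any function of the two \emph{fluctuating}
thicknesses at $\vec x$, because these are independent and their distributions
depend only on $r$ and on $s$. All this remains true for correlated nucleons
and for randomly oriented deformed nuclei.

For a radial function $F$, we define the Bessel moment
\[
\hat F(q)=\int d^2b\,J_0(qb)\,F(b).
\]
Averaging the plane wave $e^{i\vec q\cdot(\vec r-\vec s)}$ over the directions
of $\vec q$, $\vec r$ and $\vec s$ gives the classical product formula
\[
\int_0^{2\pi}\frac{d\theta}{2\pi}\,J_0(q|\vec r-\vec s|)=J_0(qr)J_0(qs).
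\]
We thus have the exact identity
\begin{equation}
\hat C(q)=\int d^2r\,d^2s\,\Bigl[\bar c\,J_0(qr)J_0(qs)
+(c-\bar c)\,J_0(q|\vec r-\vec s|)\Bigr].
\label{ident}
\end{equation}
We now choose a radius $R_*$ and put $q_n=j_n/R_*$, where $j_1=2.405$,
$j_2=5.520,\dots$ are the zeros of $J_0$. The product $J_0(q_nr)J_0(q_ns)$
then vanishes on the surface of either nucleus. With $m=\max(r,s)$, the
boundary of the overlap zone is $m=R_*$. Three numbers describe the corona:

\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\Sigma$ & $\int|c|\,d^2r\,d^2s$ & total amount\\ \hline
$h$ & $\Sigma^{-1}\int|c|\,|m-R_*|\,d^2r\,d^2s$ & mean distance from the surface\\ \hline
$\eta$ & $\Sigma^{-1}\int|c-\bar c|\,d^2r\,d^2s$ & departure from locality\\ \hline
\end{tabular}\end{center}

\noindent They enter only the error, not the procedure. Since $|J_0|\le1$,
$|J_0'|\le0.582$ and $J_0(q_nR_*)=0$, we have
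\[
|J_0(q_nr)J_0(q_ns)|\le|J_0(q_nm)|\le0.582\,q_n|m-R_*|.
\]
Inserting this into (\ref{ident}) gives our main inequality,
\begin{equation}
\bigl|\hat Y(q_n)-\hat K(q_n)\bigr|\le
\Bigl(0.582\,j_n\,\frac{h}{R_*}+\eta\Bigr)\Sigma .
\label{main}
\end{equation}
It holds for nuclei of any size. For $n=1$ the coefficient is $1.40$.

The two sides of the surface actually contribute with opposite signs. For a
local corona, Taylor's formula with $|J_0''|\le1/2$ gives
\begin{equation}
\Bigl|\hat C(q_1)+\gamma\!\int\! c\,J_0\bigl(q_1\min(r,s)\bigr)
\frac{m-R_*}{R_*}\Bigr|\le1.45\!\int\!|c|\,\frac{(m-R_*)^2}{R_*^2},
\label{signed}
\end{equation}
with $\gamma=j_1J_1(j_1)=1.248$ and integrals over $d^2r\,d^2s$. If $R_*$ is
the mean radius of the corona, in the sense that the integral on the left
vanishes, only a second-order term is left.

The signal is not cancelled, because $J_0(q_1r)J_0(q_1s)$ is positive
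throughout the overlap zone. Take the number of participants for large sharp
spheres of radius $R_*$. It is twice the convolution of $T$ with a disc, so
\begin{equation}
\frac{\hat N_{\rm part}(q_n)}{\hat N_{\rm part}(0)}
=\frac{3(\sin j_n-j_n\cos j_n)}{j_n^3}\cdot\frac{2J_1(j_n)}{j_n}.
\label{signal}
\end{equation}
This equals $0.228$ for $n=1$ and $0.010$ for $n=2$.

Let us now prove that $h$ is small for diffuse nuclei. We take independent
nucleons colliding as black discs, with a Woods--Saxon density of central value
$\rho_0$, radius $R$ and diffuseness $a$. We let $R$ grow with everything else
fixed. We assume that $\Sigma$ stays away from zero, and that the corona needs
matter from both nuclei and dies out where both are thick:
\begin{equation}
|c|\le c_0\,[T(r)T(s)]^{\nu}\,e^{-T(m)/T_0},
\label{env}
\end{equation}
for some positive constants $c_0,\nu,T_0$. Since $T$ decreases, $T(m)$ is the
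smaller of the two thicknesses.

Condition (\ref{env}) holds for a threshold on a smooth density, when the
corona yield is at most proportional to that density. The density may be a
power of $T(r)T(s)$ or the participant density. In both cases it is bounded by
a multiple of $[T(r)T(s)]^\nu$, and being below threshold bounds $T(m)$.

For fluctuating definitions, note that $|T'|\le T/a$. The mean number $t$ of
nucleons of one nucleus within a fixed distance of $\vec x$ therefore lies
between two fixed multiples of its thickness at $\vec x$. The actual number $k$
is binomial, so
\[
P(k\ge1)\le t,\qquad
P(k\le k_0)\le2^{k_0}\langle2^{-k}\rangle\le2^{k_0}e^{-t/2}.
\]
Use the first bound for $t<1$ and the second for $t\ge1$. The two events then
hold together with probability at most ${\rm const}\cdot Te^{-T/T_0}$, even if
the second refers to a smaller disc. This proves (\ref{env}), with $\nu=1$,
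for the counting rule (\ref{count}).

It also proves (\ref{env}) for an \emph{event-by-event threshold of finite
range}, an idealization of the rule in \cite{werner}. By this we mean that the
corona yield per unit area at $\vec x$ lies between $0$ and a constant $X_0$,
and depends only on the nucleons within a distance $\ell$ and on independent
random numbers. It vanishes unless both nuclei have a nucleon within $\ell$,
and it vanishes if both have more than $k_0$ within some $\ell'\le\ell$.

Next we need three bounds on the thickness:
\begin{equation}
T(0)\le2\rho_0(R+a),\quad T(R)\ge\tfrac34\rho_0\sqrt{aR},\quad
T(r)\le2\rho_0(r+a)\,e^{-(r-R)/a}.
\label{thick}
\end{equation}
At distance $X=\sqrt{r^2+z^2}$ from the center, the density is at most
$\rho_0\min(1,e^{-(X-R)/a})$. This gives the first bound and, with
$X\ge\max(r,|z|)$, the third. For the second, keep only $|z|\le\sqrt{2aR}$,
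where $X\le R+a$ and the density is at least $\rho_0/(1+e)$.

Consider the integral of $|c|\,(a+|m-R|)$, and put $u=pa\ln(R/a)$. By
(\ref{env}) and (\ref{thick}), the region $m<R$ contributes at most a power of
$R$ times $\exp(-3\rho_0\sqrt{aR}/4T_0)$. The region $m>R+u$ contributes at
most a fixed power of $R$ times $(R/a)^{-p\nu}$. For $p$ large enough both
tend to zero, leaving the layer $R\le m\le R+u$. Hence
\begin{equation}
h=O\bigl(a\ln(R/a)\bigr)\quad\mbox{whenever}\quad
R_*-R=O\bigl(a\ln(R/a)\bigr).
\label{hsmall}
\end{equation}

One admissible choice uses just the inelastic nucleus--nucleus cross section,
\begin{equation}
R_*=\tfrac12\sqrt{\sigma_{AA}/\pi}.
\label{rstar}
\end{equation}
Indeed, for $b\le2R$ both thicknesses at the midpoint are at least $T(R)$. A
small disc there contains a colliding pair, except with a probability
exponentially small in $\sqrt R$. For $b>2R$, a colliding pair has a member at
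least $b/2-{\rm const}$ away from its own axis. By (\ref{thick}), this has a
probability of at most a power of $b$ times $e^{-(b-2R)/2a}$. Integrating over
$b$ gives $\sigma_{AA}=\pi[2R+O(a\ln(R/a))]^2$.

A threshold of finite range need not be exactly local, so we must also bound
its $\eta$. Take $r\le s$. Changing $\theta$ amounts to rotating the first
nucleus about $\vec x$. In the disc of radius $\ell$, this replaces $T$ by a
function $\tilde T$ with the same integral, and
\[
H^2\equiv\int_{\rm disc}\bigl(T^{1/2}-\tilde T^{1/2}\bigr)^2\le\pi\ell^2\Delta(r)^2,
\qquad
\Delta(r)=\sqrt{T(\max(r-\ell,0))}-\sqrt{T(r+\ell)}.
\]
Record the position of each nucleon only if it lies in the disc. For one
nucleon, the two resulting distributions have overlap
$\int\sqrt{dP\,d\tilde P}=1-H^2/2A$. For $A$ nucleons the overlap is
$B=(1-H^2/2A)^A\ge1-H^2/2$. The total variation distance is at most
$\sqrt{1-B^2}\le H$, so $|c-\bar c|\le\sqrt\pi X_0\ell\,\Delta(r)$.

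Now $\int_0^\infty\Delta\,dr\le2\ell\sqrt{T(0)}$, so the integral of $\Delta$
over the disc $r\le R+u$ is $O(R^{3/2})$. The layer $R\le s\le R+u$ has area
$O(R\ln R)$, and the rest is negligible as before. Therefore
$\eta\Sigma=O(R^{5/2}\ln R)$. A corona with a finite yield per unit length of
boundary has $\Sigma$ of order $R^3$, and then $\eta=O(R^{-1/2}\ln R)$.

Nowhere did (\ref{main}) or (\ref{hsmall}) use the sign of $c$. One may thus
subtract a corona model first and apply the weight afterwards. Both results
then apply to $c-c_{\rm model}$.

\textbf{We arrive at a first conclusion: a single weight suppresses every
local corona obeying (\ref{env}) by a factor $O((a/R)\ln(R/a))$, for all
species at once. It suppresses the error of any such corona model by a factor
of the same order.}

We can now return to the claim of \cite{werner}. It states that
$K_\alpha(b)=\kappa_\alpha V(b)$ for all species $\alpha$, with constants
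$\kappa_\alpha$ and some size $V(b)$. Taking moments, we obtain, whenever the
denominators are nonzero,
\begin{equation}
\frac{\kappa_\alpha}{\kappa_\beta}
=\frac{\hat Y_\alpha(q_n)}{\hat Y_\beta(q_n)}\cdot
\frac{1-\delta_\alpha}{1-\delta_\beta},\qquad
\delta_\alpha=\frac{\hat C_\alpha(q_n)}{\hat Y_\alpha(q_n)},
\label{sum}
\end{equation}
with $\hat C_\alpha$ bounded by (\ref{main}). The unknown $V$ has dropped out.
The case $n=1$ measures the composition of the core, and each further $n$
gives a sum rule.

The data can also supply their own error interval. Put
$\kappa=\kappa_\alpha/\kappa_\beta$. Suppose that the corona is local and
confined to $R_-\le m\le R_+$, with $R_+\le1.59\,R_-$. Suppose also that it is
poorer in $\alpha$ than the core, $c_\alpha\le\kappa c_\beta$, as expected for
strange hadrons relative to pions. Define
\[
w_+=J_0(j_1b/R_+),\qquad w_-=J_0(j_1b/R_-)-J_0(j_1R_+/R_-)^2 .
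\]
In the layer, the $\theta$-average of $w_+$ is nonnegative, by the product
formula. That of $w_-$ is nonpositive, because $J_0$ decreases up to
$1.59\,j_1$: the two Bessel factors either have opposite signs, or both lie
between $J_0(j_1R_+/R_-)$ and $0$. Since
$\kappa Y_\beta-Y_\alpha=\int(\kappa c_\beta-c_\alpha)\,d^2x$, we find
\[
\frac{\int w_+Y_\alpha\,d^2b}{\int w_+Y_\beta\,d^2b}\le\kappa\le
\frac{\int w_-Y_\alpha\,d^2b}{\int w_-Y_\beta\,d^2b},
\]
provided the denominators are positive. The amount of corona does not enter.

Can one learn more about the core than its moments $\hat K(q_n)$? Consider a
thin corona,
\begin{equation}
c=\frac{\tau(r)\,\delta(s-R_*)+\tau(s)\,\delta(r-R_*)}{4\pi R_*},\qquad
\hat C(q)=\hat\tau(q)\,J_0(qR_*),
\label{thin}
\end{equation}
where $\tau$ vanishes beyond $R_*$ and is otherwise unknown. Let $D(b)$ be a
smooth radial function on the plane, vanishing beyond $2R_*$, with
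$\hat D(q_n)=0$ for all $n$. We claim that $D$ is the yield of such a corona,
with a smooth $\tau$ that may change sign. This is the radial case of the range
theorem of \cite{ak}, and we include the short argument.

We use the Paley--Wiener theorem for the Hankel transform (see \cite{akq}). A
function is the transform of a smooth radial function vanishing beyond $L$ if
and only if it is even, entire, and
$O\bigl((1+|q|)^{-M}e^{L|{\rm Im}\,q|}\bigr)$ for every $M$. Thus $\hat D$ has
these properties with $L=2R_*$. The zeros $\pm j_n$ of $J_0$ are simple and
there are no others, so $\hat\tau=\hat D(q)/J_0(qR_*)$ is even and entire.
Outside the unit discs around these zeros, the asymptotic form of $J_0$ gives
$|J_0(z)|\ge{\rm const}\cdot(1+|z|)^{-1/2}e^{|{\rm Im}\,z|}$. There $\hat\tau$
obeys the required bound with $L=R_*$. The maximum principle extends it into
the discs, which proves the claim.

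Two smooth cores vanishing beyond $2R_*$ and having the same moments therefore
differ by a thin corona. The yields cannot tell them apart, except through the
inequalities $K\ge0$ and $\tau\ge0$. We may also take $V=Y_\beta/\kappa_\beta$
and $D=Y_\alpha-\kappa_\alpha V$. This shows that, up to these inequalities,
the relations $\kappa_\beta\hat Y_\alpha(q_n)=\kappa_\alpha\hat Y_\beta(q_n)$
are sufficient as well as necessary for a description by a
centrality-independent core and a thin corona.

Could another analysis determine $\hat K(q_1)$ more accurately? Consider all
nonnegative local coronas of amount $\Sigma$ confined to $|m-R_*|\le h_0$. By
(\ref{signed}), our error is at most $\Sigma[\gamma h_0/R_*+O(h_0^2/R_*^2)]$.
Let $C_\pm$ be the thin coronas (\ref{thin}) of radii $R_*\pm h_0$, with the
same $\tau\ge0$ and $\hat\tau(0)=\Sigma$. Take any $K_0\ge0$. A core $K_0+C_-$
with corona $C_+$ gives the same data as a core $K_0+C_+$ with corona $C_-$.
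Yet the two core moments differ by
\[
\hat C_-(q_1)-\hat C_+(q_1)=\hat\tau(q_1)\bigl[2\gamma h_0/R_*+O(h_0^2/R_*^2)\bigr].
\]
Any analysis, linear or not, errs by at least half of this in one of the two
cases. Concentrating $\tau$ near $r=0$ sends $\hat\tau(q_1)$ to $\Sigma$, so
the lower and upper bounds agree at leading order.

\textbf{So for a thin unknown corona, the Bessel moments contain everything
the yields say about the core, apart from positivity. For an unconstrained
core, no analysis of these yields determines the first moment with a smaller
worst-case error at leading order.}

One can do better if the corona has the counting form (\ref{count}), even with
$k_0$ and all the $y_k$ unknown. Then $C=2\,T*g$ is a convolution, and
$\int wC\,d^2b=2\int(w*T)\,g\,d^2s$. Convolution with $T/A$ maps $b^{2N}$ to
$s^{2N}$ plus lower powers of $s^2$. By triangular elimination there is a
unique polynomial $w_N$, of degree $N$ in $b^2$, with
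\[
(w_N*T)(s)=A\,(1-s^2/R_*^2)^N .
\]
Its coefficients involve only $R_*$ and moments of $T$. For example,
$w_1=1-(b^2-\langle r^2\rangle)/R_*^2$, with
$\langle r^2\rangle=A^{-1}\int r^2T\,d^2r$. We showed above that
$|g|\le{\rm const}\cdot Te^{-T/T_0}$. The argument leading to (\ref{hsmall}),
with $p$ increased according to $N$, again leaves only the layer
$R\le s\le R+u$. Hence, for $g\ge0$ and every fixed $N$,
\[
\int w_N\,C\,d^2b=\Sigma\cdot O\Bigl(\bigl[(a/R)\ln(R/a)\bigr]^N\Bigr).
\]
For the participants, $g$ is replaced by the probability of at least one
collision, which tends to the indicator function of the disc. The surviving
fraction of the signal thus tends to $\int_0^1(1-v)^Ndv=1/(N+1)$.

\textbf{A corona defined by counting collisions can therefore be removed to
any order in the diffuseness, without knowing what it produces.}

Let us finally look at some numbers, obtained by arithmetic on published
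tables. The centrality fraction is $\xi\simeq\pi b^2/\sigma_{AA}$, except in
the most peripheral events \cite{bf}. With the choice (\ref{rstar}) the weight
becomes $J_0(2j_1\sqrt\xi)$, the same for all nuclei and energies. It is
positive below 25\% centrality and negative above. Integrating it over a
class, we find that the class yield is to be multiplied by
\[
\omega=\Bigl[\sqrt\xi\,J_1(2j_1\sqrt\xi)/j_1\Bigr]_{\xi_{\rm min}}^{\xi_{\rm max}}.
\]
If an estimate $b'$ replaces the true $b$ in each event, the weight changes by
at most $0.582\,q_1|b'-b|$. In (\ref{main}) one then adds to $h$ the
corona-weighted mean of $|b'-b|$.

As a test we use the Glauber Monte Carlo results of \cite{petro} for PbPb
collisions at 2.76 TeV. Their Table I lists $N_{\rm part}$ and the core
fraction $f_{\rm core}$, which give the number of corona nucleons
$N_1=(1-f_{\rm core})N_{\rm part}$.

\begin{center}\begin{tabular}{|c|r|r|r|}
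\hline
centrality (\%) & $\omega$ & $N_{\rm part}$ & $N_1$\\ \hline
0--5 & $0.0431$ & 382.5 & 22.2\\
5--10 & $0.0306$ & 329.4 & 32.9\\
10--20 & $0.0309$ & 259.9 & 36.1\\
20--30 & $0.0004$ & 185.4 & 34.5\\
30--40 & $-0.0200$ & 128.1 & 30.2\\
40--50 & $-0.0324$ & 84.2 & 25.0\\
50--60 & $-0.0386$ & 52.1 & 19.5\\
60--70 & $-0.0401$ & 29.5 & 13.7\\
70--80 & $-0.0380$ & 14.9 & 8.5\\
80--90 & $-0.0334$ & 6.3 & 4.3\\ \hline
\multicolumn{2}{|l|}{sum weighted with class widths} & 111.6 & 19.9\\
\multicolumn{2}{|l|}{sum weighted with $\omega$} & 25.4 & $-0.09$\\ \hline
\end{tabular}\end{center}

\noindent The corona share is 18\% in the whole sample, and still 5.8\% in the
most central class. After weighting it is $-0.3\%$. The missing class,
90--100\%, has $\omega=-0.027$. Even with $N_1=4.3$ it would move the result
only to $-0.8\%$. The surviving signal is $25.4/111.6=0.23$, as expected from
(\ref{signal}).

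Measured yields are treated in the same way. For AuAu at 130 GeV, PHENIX
\cite{phenix} uses the classes 0--5, 5--15, 15--30, 30--60 and 60--92\%, for
which $\omega=0.0431$, $0.0506$, $0.0113$, $-0.0911$ and $-0.1175$. The $K^+$
yields are 46.7, 35.0, 22.2, 8.3 and 0.97, and the $\pi^+$ yields are 276, 216,
141, 57 and 9.6. The raw $K^+/\pi^+$ ratio runs from 0.101 to 0.169. The
weighted ratio, which estimates that of the core, is $0.175\pm0.006$. This is
only an illustration, since the classes are coarse and the error is purely
statistical.

In summary, a Bessel weight in the impact parameter replaces the modeling of
the corona by a cancellation. Its error is bounded by (\ref{main}), and is the
smallest possible at leading order. The composition of the core, which so far
had to be inferred with a corona model, becomes a ratio of two weighted sums
of measured yields. Its independence of centrality becomes the set of sum
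rules (\ref{sum}).

Several limits should be kept in mind. For lead, with $R_*=7.8$ fm and
$h\approx0.6$ fm, the bound (\ref{main}) guarantees only about a factor two in
the corona share. The much larger gain in the table is what (\ref{signed})
gives when $R_*$ is close to the mean corona radius, and an offset of 0.1 fm
may add about one percentage point. The higher moments are small, by
(\ref{signal}), so the sum rules will be hard to test for real nuclei. We do
not claim to have confirmed that the core is independent of centrality. The
method is meant for soft particles and equal heavy nuclei. It does not remove
particles escaping from deep inside the core, such as the fast ones in
\cite{werner,dcci,epos4}, and we have not evaluated $h$ or $\eta$ for those
event generators.

\end{document}
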